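\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=black]{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\AAA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Zo}{\mathring Z}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{{\lvert\kern-0.25ex\lvert\kern-0.25ex\lvert #1\rvert\kern-0.25ex\rvert\kern-0.25ex\rvert}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
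\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of receding waves: a short proof]{A short proof of the stability of receding traveling waves for the thin-film equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thin-film equation $h_t+(hh_{yyy})_y=0$ with zero contact angle has the receding traveling wave $h=x^3+x^2$, where $x=y-6t\ge0$. Gnann, Ibrahim, and Masmoudi proved that this wave is asymptotically stable in weighted Sobolev norms which control the expansion at the contact line to any prescribed order.

\medskip

We give a short, self-contained proof of their theorem, in the same norms and for the full range of parameters. Conjugation with one differential operator reduces the linear problem to Lions' theorem on coercive forms. Regularity at the contact line follows by integrating the linear operator four times. The nonlinear estimate is an instance of a single product rule, and time derivatives are read off from the equation after the solution has been constructed.
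\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

\subsection{The thin-film equation as a free boundary problem}
We study the problem
\begin{subequations}\label{tfe}
\begin{align}
h_t+(hh_{yyy})_y&=0&&\text{for } t>0,\ y>Y_0(t),\\
h=h_y&=0&&\text{for } t>0,\ y=Y_0(t),\\
h_{yyy}&=\tfrac{\d Y_0}{\d t}&&\text{for } t>0,\ y=Y_0(t).
\end{align}
\end{subequations}
It describes a liquid layer of thickness $h$ in a Hele-Shaw cell in the lubrication limit \cite{go}. The layer ends at the contact line $Y_0(t)$, meets the substrate there at a zero angle, and carries the contact line along with its own velocity $h_{yyy}$.

\subsection{Special solutions and their stability}
Perturbations of the stationary solution $y_+^2$ were treated by Giacomelli, Kn\"upfer, and Otto \cite{gko} (with the corrigendum \cite{bgko}) and by John \cite{john}. For source-type self-similar solutions we refer to Gnann \cite{g15} and Seis \cite{seis}, and to Gnann and Ibrahim \cite{gi} when gravity is included.

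Problem \eqref{tfe} also has the traveling waves $h=\frac V6x^3+\nu x^2$, where $x=y-Vt\ge0$ and $V,\nu>0$. They recede, so that the substrate dries. After rescaling, $V=6$ and the profile is
\begin{equation}\label{tw}
H(x):=x^3+x^2 .
\end{equation}
Its stability was established by Gnann, Ibrahim, and Masmoudi \cite{gim}, and we know of no other proof. The purpose of this note is to give a simpler one.

\subsection{Perturbations of the wave and linearization}\label{sec:pert}
Following \cite{gim}, we define $Y$ by the von Mises transform $h(t,Y(t,x))=H(x)$ and put
\begin{equation}\label{vars}
v:=Y-x-6t,\qquad u:=H'v,\qquad \sigma:=v_x=\partial_x\frac{u}{x(3x+2)},\qquad\theta:=\frac1{1+\sigma}.
\end{equation}
Then $\partial_y=\theta\partial_x$, $h_y=\theta H'$, and $h_t=-h_yY_t$, so that \eqref{tfe} becomes
\begin{equation}\label{Phi}
\partial_tu=\Phi(u):=\partial_xH\big((\theta\partial_x)^2\theta H'-6\big).
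\end{equation}
Here a differential operator acts on the whole product that follows it. The part of the bracket that is linear in $v$ equals $-(3\sigma H'''+3\sigma_xH''+\sigma_{xx}H')=-\partial_x^3u$. The linearization of $\Phi$ at $0$ is therefore $-\AAA$, where, with $D:=x\partial_x$,
\begin{equation}\label{A}
\AAA:=\partial_xH\partial_x^3=x^{-1}p(D)+x^{-2}q(D),\qquad
\begin{cases}p(\zeta)=\zeta^2(\zeta-1)(\zeta-2),\\ q(\zeta)=\zeta(\zeta-1)^2(\zeta-2).\end{cases}
\end{equation}

\subsection{Comparison to works on other mobilities}
For the mobility $h^2$, stability of advancing waves is due to Giacomelli, Gnann, Kn\"upfer, and Otto \cite{ggko}, and higher regularity to Gnann \cite{g16}. In \cite{ggko}, coercivity is read off from the symbol of the linear operator, as it will be here. Solutions are then built from an asymptotic analysis of the resolvent equation and a time discretization, and \cite{gim} adopts this construction. Gnann and Wisse \cite{gw} replaced it by a shorter semigroup argument, for mobilities $h^n$ with $n\in(1,3)\setminus\{\frac32\}$. The possibility of using semigroups is also mentioned in \cite{gim}. The operators in \cite{ggko,g16,gw} are homogeneous in $x$, whereas the two summands in \eqref{A} scale differently.

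\subsection{The nonlinear equation}
With $\NN(u):=\Phi(u)+\AAA u$, the problem to be solved is
\begin{equation}\label{nonlin}
\partial_tu+\AAA u=\NN(u)\quad\text{for } t,x>0,\qquad u_{|x=0}=0,\qquad u_{|t=0}=u^{(0)}.
\end{equation}
The differential equation is understood almost everywhere.

\subsection{Outline and statement of results}
For $n\in\N_0$ and $\gamma\in\R$ let
\begin{equation}\label{basicnorm}
|w|_{n,\gamma}^2:=\sum_{i=0}^n\int_0^\infty x^{-2\gamma}(D^iw)^2\frac{\d x}x,\qquad
[w]_{n,\gamma}:=\Big|w-\sum_{1\le i<\gamma}w_ix^i\Big|_{n,\gamma}.
\end{equation}
At most one choice of the numbers $w_i$ makes $[w]_{n,\gamma}$ finite. If $w$ is smooth up to $x=0$, these are its Taylor coefficients. We shall prove \cite[Theorem~3.2]{gim} as Theorem~\ref{th:main} below. The case $N=1$, $k=3$ gives the following.

\begin{theorem}\label{th:simple}
Let $0<\delta<\frac12$ and $\tn w_{\rm init}^2:=[w]_{8,\delta}^2+[w]_{8,1+\delta}^2+[w]_{8,2+\delta}^2$. If $\tn{u^{(0)}}_{\rm init}$ is small enough, then \eqref{nonlin} has a unique solution in the space $U$ of \S\ref{sec:norms}. It satisfies $\tn{u(t)}_{\rm init}\lesssim\tn{u^{(0)}}_{\rm init}$ for all $t\ge0$, and $\tn{u(t)}_{\rm init}\to0$ as $t\to\infty$.
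\end{theorem}

We keep two ideas from \cite{gim}: commuting $\AAA$ with $D-1$ produces a coercive operator, and applying powers of $\AAA$ to the equation gives access to higher orders at $x=0$. No result of that paper is used. The simplifications are these.
\begin{enumerate}[(a)]
\item We conjugate $\AAA$ with $(D-1)(1+\eta D)^{n-1}$ for a small $\eta>0$. The result is coercive, so Lions' theorem yields existence, uniqueness, and all $n$ derivatives at once (\S\ref{sec:coerc}--\ref{sec:mr1}). This replaces the higher-order energy estimates, the second commuted operator, the resolvent analysis, and the time discretization of \cite[\S\S2.1, 2.2, 2.6, 2.7]{gim}.
\item We invert $\AAA=\partial_xH\partial_x^3$ by four integrations (\S\ref{sec:ell}--\ref{sec:mr2}). No Taylor coefficients are left over in the estimate, so the system of differential equations that controls them in \cite[\S2.4]{gim} is not needed.
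\item We write $\NN(u)$ in quasilinear form, with coefficients in a Banach algebra. The fixed point is taken in a norm without time derivatives, and these are recovered afterwards (\S\ref{sec:nonlin}). This replaces the term-by-term estimates of \cite[\S\S3.2--3.4]{gim}.
\end{enumerate}
The tools are classical. Spaces of the form ``polynomial plus weighted remainder'' come from the theory of conical singularities \cite{kon}, where their algebra property has been used for nonlinear parabolic equations, for instance by Roidos and Schrohe \cite{rs}. Putting a parameter into a Sobolev norm in order to make lower-order terms small is also a standard device (cf.~\cite{av}).

\subsection{Notation}
We fix $0<\delta<\frac12$. The constants in $\lesssim$ and $\sim$ depend only on $\delta$ and on the indices of the spaces involved. We fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For a Banach space $B$, the spaces $L^2(B)$ and $W^{m,2}(B)$ refer to the time interval $(0,\infty)$. By $C_0^m(B)$ we denote the $C^m$-maps $[0,\infty)\to B$ whose derivatives of order $0,\dots,m$ tend to $0$ as $t\to\infty$, and $C_0(B):=C_0^0(B)$.

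\section{Linear theory}

\subsection{Weighted spaces}
Let $n\in\N_0$, $a,b\in\R$, and $\varrho_{a,b}:=x^a(1+x)^{b-a}$. We let $K^n_{a,b}$ be the space of all $w$ for which $w/\varrho_{a,b}$, as a function of $s=\ln x$, lies in $W^{n,2}(\R)$. Since $D=\partial_s$, an equivalent norm is obtained from \eqref{basicnorm} by using the exponent $\gamma=a$ on $(0,1)$ and $\gamma=b$ on $(1,\infty)$. We abbreviate $K^n_\gamma:=K^n_{\gamma,\gamma}$. Cutting off and mollifying in $s$ shows that $C_c^\infty((0,\infty))$ is dense in any finite intersection of such spaces.

For $a\notin\Z$, let $Z^n_{a,b}$ be the Hilbert space of all functions
\begin{equation}\label{Z}
w=\chi\Pi+r,\qquad \Pi=\sum_{0\le i<a}w_ix^i,\qquad r\in K^n_{a,b},
\end{equation}
with $\|w\|_{n;a,b}^2:=\sum_iw_i^2+\|r\|^2_{K^n_{a,b}}$. The decomposition is unique. Let $\Zo^n_{a,b}$ be the closed subspace defined by $w_0=0$; this is no condition if $a<0$. By Taylor's formula, $C_c^\infty([0,\infty))$ is contained in every $Z^n_{a,b}$.

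\begin{lemma}\label{lem:calc}
Let $a,a'\notin\Z$.
\begin{enumerate}[\rm(a)]
\item If $n'\le n$, $a'\le a$, and $b'\ge b$, then $Z^n_{a,b}\hookrightarrow Z^{n'}_{a',b'}$.
\item $D:Z^{n+1}_{a,b}\to\Zo^n_{a,b}$ is bounded. Multiplication by $x$ is an isomorphism $Z^n_{a,b}\to\Zo^n_{a+1,b+1}$, and multiplication by $x+c$, $c>0$, is an isomorphism $Z^n_{a,b}\to Z^n_{a,b+1}$.
\item If $n\ge\max\{1,n'\}$, $a>0\ge b$, and $a'\le a$, then
\[
\|gw\|_{n';a',b'}\lesssim\|g\|_{n;a,b}\,\|w\|_{n';a',b'}.
\]
In particular, $Z^n_{a,b}$ is then a Banach algebra.
\item If $a,b>-1$, then $Iw(x):=\int_0^xw$ defines a bounded map $Z^n_{a,b}\to\Zo^{n+1}_{a+1,b+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the remainder $r$ in \eqref{Z}, parts (a) and (b) follow from the definition of $K^n_{a,b}$. The terms $\chi x^i$ are finitely many and are mapped into $C_c^\infty([0,\infty))$. Their coefficients transform as those of a power series.

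For (c), write $g=\chi\Pi+r$ and $w=\chi\Pi'+r'$, so that
\[
gw=\chi^2\Pi\Pi'+\chi\Pi r'+\chi\Pi'r+rr'.
\]
The first term ranges over a finite-dimensional subspace of $C_c^\infty([0,\infty))$. The second and third lie in $K^{n'}_{a',b'}$, because $\chi\Pi$ and $\chi\Pi'$ have bounded support and bounded $D$-derivatives, and $a\ge a'$. For the last term, $a>0\ge b$ implies that $r\in W^{n,2}(\R)$ as a function of $s$. Such functions are multipliers of $W^{n',2}(\R)$, hence of $K^{n'}_{a',b'}$.

For (d), let $\varrho:=\varrho_{a+1,b+1}$ and $c:=1+\min\{a,b\}>0$. Then $\partial_s\ln\varrho\ge c$, and so
\[
\frac{|Ir|}{\varrho}(s)\le\int_{-\infty}^se^{-c(s-s')}\,\frac{|xr|}{\varrho}(s')\,\d s'.
\]
Young's inequality bounds $Ir$ in $K^0_{a+1,b+1}$, and $DIr=xr$ gives the derivatives. Finally, $I(\chi x^i)$ equals $x^{i+1}/(i+1)$ on $[0,1]$ and is constant on $[2,\infty)$, which is admissible since $b+1>0$.
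\end{proof}

We have $\partial_x=x^{-1}D$ and $\AAA=x(D+2)(1+x)\partial_x^3$. By part (b), the maps
\begin{equation}\label{maps}
\AAA:\Zo^{n+4}_{a,b}\to\Zo^n_{a-2,b-1}\qquad\text{and}\qquad
u\mapsto\sigma:\ \Zo^{n+1}_{a,b}\to Z^n_{a-2,b-3}
\end{equation}
are therefore bounded, where $\sigma$ is given by \eqref{vars}.

\begin{lemma}\label{lem:equiv}
Let $\Gamma\subset\R\setminus\Z$ be finite, $a:=\max\Gamma$, and $b:=\min\Gamma<1$. Then $\sum_{\gamma\in\Gamma}[w]^2_{n,\gamma}$ is finite exactly if $w\in\Zo^n_{a,b}$, and it is comparable to $\|w\|_{n;a,b}^2$.
\end{lemma}

\begin{proof}
Let $w=\chi\Pi+r\in\Zo^n_{a,b}$ and $\gamma\in\Gamma$. On $(0,1)$, the function measured by $[w]_{n,\gamma}$ is $r$ plus monomials of degree greater than $\gamma$. On $(1,\infty)$ it is $w$ minus monomials of degree less than $\gamma$. As $b\le\gamma\le a$, this gives $[w]_{n,\gamma}\lesssim\|w\|_{n;a,b}$. Conversely, $[w]_{n,b}=|w|_{n,b}$ and $[w]_{n,a}=|w-\Pi|_{n,a}$ together bound $\Pi$ in $L^2((1,2))$. Hence they bound its coefficients, and then $w-\chi\Pi$ in $K^n_{a,b}$.
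\end{proof}

For $j\in\N_0$ and $n\ge2$, the spaces for the data, the solution, and the right-hand side are
\begin{equation}\label{XVF}
\begin{gathered}
X^n_j:=\Zo^n_{2j+\delta,\delta},\qquad V^n_j:=\Zo^{n+2}_{2j+1+\delta,\delta+\frac12},\qquad F^n_j:=\Zo^{n-2}_{2j-1+\delta,\delta-\frac12},\\
E^n_j:=C_0(X^n_j)\cap L^2(V^n_j).
\end{gathered}
\end{equation}
By \eqref{maps}, $\AAA:V^n_j\to F^n_j$ is bounded.

\subsection{Coercivity}\label{sec:coerc}
Fix $n\ge2$. For $0<\eta<1$ define
\[
M:=m(D),\qquad m(\zeta):=(\zeta-1)(1+\eta\zeta)^{n-1},
\]
and let $\HH:=K^0_\delta$ and $\VV:=K^2_{\delta+1,\delta+\frac12}=K^2_{\delta+\frac12}\cap K^2_{\delta+1}$. We write $\langle g,\phi\rangle:=\int_0^\infty x^{-2\delta}g\phi\,\frac{\d x}x$ for the inner product of $\HH$, and also for its extension to distributions $g$ and test functions $\phi$.

For $w\in K^0_\gamma$, let $\hat w(\gamma+i\xi)$ be the Fourier transform of $s\mapsto e^{-\gamma s}w(e^s)$ (the Mellin transform). It turns $D$ into multiplication by $\zeta=\gamma+i\xi$, and
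\[
|w|_{l,\gamma}^2\sim\int_\R(1+\xi^2)^l\,|\hat w(\gamma+i\xi)|^2\,\d\xi .
\]
In particular, $M:K^{l+n}_\gamma\to K^l_\gamma$ is an isomorphism if $l\in\N_0$, $\gamma>0$, and $\gamma\ne1$.

\begin{lemma}\label{lem:M}
$M$ is injective on $K^0_{\delta-1,\delta+\frac12}$, which contains $X^n_0$, $V^n_0$, and $F^n_0$. The maps $M:X^n_0\to\HH$ and $M:V^n_0\to\VV$ are isomorphisms, and
\begin{equation}\label{dual}
|\langle Mf,\phi\rangle|\lesssim_\eta\|f\|_{F^n_0}\|\phi\|_\VV.
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $M$ is spanned by $x$ and the functions $x^{-1/\eta}(\ln x)^i$, $0\le i\le n-2$. The weight $\delta-1$ at zero excludes the latter, and the weight $\delta+\frac12<1$ at infinity then excludes $x$. This proves injectivity. The claim on $X^n_0=K^n_\delta$ was noted above.

By Lemma~\ref{lem:equiv}, $u\in V^n_0$ means that $u\in K^{n+2}_{\delta+1/2}$ and $u-u_1x\in K^{n+2}_{\delta+1}$. Since $Mx=0$, the map $M:V^n_0\to\VV$ is bounded. Given $w\in\VV$, solve $Mu=w$ in $K^{n+2}_{\delta+1/2}$ and $M\bar u=w$ in $K^{n+2}_{\delta+1}$. Then $u-\bar u$ lies in the kernel of $M$, and its behavior at zero forces it to be a multiple of $x$. Thus $u\in V^n_0$, and $M:V^n_0\to\VV$ is bijective, hence an isomorphism.

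Finally, $F^n_0=K^{n-2}_{\delta-1,\delta-1/2}$, so \eqref{dual} follows from two integrations by parts and the Cauchy--Schwarz inequality.
\end{proof}

By density, \eqref{dual} defines $\langle Mf,\phi\rangle$ for all $\phi\in\VV$. Hence
\[
\fa(w,\phi):=\langle M\AAA M^{-1}w,\phi\rangle
\]
is a bounded bilinear form on $\VV$.

\begin{lemma}\label{lem:coerc}
If $\eta=\eta(n,\delta)$ is small enough, then $\fa(w,w)\gtrsim\|w\|_\VV^2$ for all $w\in\VV$.
\end{lemma}

\begin{proof}
It suffices to take $w\in C_c^\infty((0,\infty))$. Let $u:=M^{-1}w\in V^n_0$. Since $Dx^{-1}=x^{-1}(D-1)$ and $q(D)x=0$,
\[
M\AAA u=x^{-1}m(D-1)p(D)u+x^{-2}m(D-2)q(D)(u-u_1x).
\]
The transform of $u$ on the line $\re\zeta=\delta+\frac12$ and that of $u-u_1x$ on the line $\re\zeta=\delta+1$ are both given by $\hat w/m$. By Plancherel's theorem,
\[
\fa(w,w)=\int_\R\big(|\hat w|^2\re P\big)(\delta+\tfrac12+i\xi)\,\d\xi+\int_\R\big(|\hat w|^2\re Q\big)(\delta+1+i\xi)\,\d\xi,
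\]
where
\begin{align*}
P(\zeta)&:=\frac{m(\zeta-1)p(\zeta)}{m(\zeta)}=\zeta^2(\zeta-2)^2\Big(1-\frac{\eta}{1+\eta\zeta}\Big)^{n-1},\\
Q(\zeta)&:=\frac{m(\zeta-2)q(\zeta)}{m(\zeta)}=\zeta(\zeta-1)(\zeta-2)(\zeta-3)\Big(1-\frac{2\eta}{1+\eta\zeta}\Big)^{n-1}.
\end{align*}
Put $\mu:=\delta-\frac12$ and $z:=\mu+i\xi$. On the respective lines, the polynomial factors of $P$ and $Q$ equal $(z^2-1)^2$ and $(z^2-\frac14)(z^2-\frac94)$. Their real parts are
\[
\xi^4+(2-6\mu^2)\xi^2+(1-\mu^2)^2\qquad\text{and}\qquad\xi^4+(\tfrac52-6\mu^2)\xi^2+(\tfrac14-\mu^2)(\tfrac94-\mu^2).
\]
As $\mu^2<\frac14$, both are $\gtrsim(1+\xi^2)^2$, while the moduli of the two factors are $\lesssim(1+\xi^2)^2$. The remaining factors tend to $1$ as $\eta\to0$, uniformly in $\xi$, because $|1+\eta\zeta|\ge1$. Hence $\re P\gtrsim(1+\xi^2)^2$ and $\re Q\gtrsim(1+\xi^2)^2$ on these lines if $\eta$ is small.
\end{proof}

From now on $\eta$ is fixed as in Lemma~\ref{lem:coerc}.

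\subsection{Parabolic maximal regularity I}\label{sec:mr1}
Consider
\begin{equation}\label{lin}
\partial_tu+\AAA u=f,\qquad u_{|t=0}=u^{(0)}.
\end{equation}
By a \emph{solution on $(0,T)$}, where $T<\infty$, we mean a function $u\in L^2(0,T;X^2_0\cap V^2_0)$ with $u(t)=u^{(0)}+\int_0^t(f-\AAA u)\,\d t'$ for almost every $t$. A \emph{solution} is a solution on every $(0,T)$.

We use the following theorem of J.-L.~Lions (see \cite[Theorem~10.9]{brezis} and \cite[Chapter~III]{show}). Let $\WW\hookrightarrow\HH$ be a dense embedding of separable Hilbert spaces. Let $\fa$ be a bounded bilinear form on $\WW$ with $\fa(w,w)+\|w\|_\HH^2\gtrsim\|w\|_\WW^2$. Then for $w^{(0)}\in\HH$ and $g\in L^2(0,T;\WW')$ there is exactly one $w\in L^2(0,T;\WW)\cap W^{1,2}(0,T;\WW')$ with
\begin{equation}\label{lions}
\partial_tw+\fa(w,\cdot)=g,\qquad w(0)=w^{(0)}.
\end{equation}
Moreover, every $w$ in this class belongs to $C([0,T];\HH)$, and $\|w\|_\HH^2$ is absolutely continuous with derivative $2\langle\partial_tw,w\rangle$.

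\begin{proposition}\label{prop:base}
Problem \eqref{lin} has at most one solution on $(0,T)$. If $n\ge2$, $u^{(0)}\in X^n_0$, and $f\in L^2(F^n_0)$, then it has a solution $u\in E^n_0$, and
\[
\|u\|_{E^n_0}\lesssim\|u^{(0)}\|_{X^n_0}+\|f\|_{L^2(F^n_0)}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:coerc}, Lions' theorem applies with $\WW:=\VV\cap\HH$. If $u$ is a solution on $(0,T)$ with zero data, take $n=2$. Then $w=Mu$ solves \eqref{lions} with zero data, so $w=0$ and $u=0$.

For existence, solve \eqref{lions} on every $(0,T)$ with $w^{(0)}=Mu^{(0)}$ and $g=\langle Mf,\cdot\rangle$. Testing with $w$ and using \eqref{dual} and Lemma~\ref{lem:coerc}, we obtain
\begin{equation}\label{energy}
\sup_{t\ge0}\|w\|_\HH^2+\int_0^\infty\|w\|_\VV^2\,\d t\lesssim\|u^{(0)}\|_{X^n_0}^2+\|f\|_{L^2(F^n_0)}^2.
\end{equation}

Next we show that $w(t)\to0$ in $\HH$. Let $\chi_R:=\chi(\cdot/R)$ and $e_R(t):=\|\chi_Rw(t)\|_\HH^2$. Then $e_R\lesssim_R\|w\|_\VV^2$, so $e_R$ is integrable over $(0,\infty)$. Multiplication by $\chi_R^2$ is bounded on $\VV$ uniformly in $R$. Hence \eqref{lions} gives
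\[
|e_R'|=2|\langle\partial_tw,\chi_R^2w\rangle|\lesssim\|f\|_{F^n_0}^2+\|w\|_\VV^2
\]
uniformly in $R$. Integrating over $(t,\infty)$ and letting $R\to\infty$ yields
\[
\|w(t)\|_\HH^2\lesssim\int_t^\infty\big(\|f\|_{F^n_0}^2+\|w\|_\VV^2\big)\,\d t'\to0\quad\text{as } t\to\infty .
\]

By Lemma~\ref{lem:M} and \eqref{energy}, $u:=M^{-1}w$ lies in $E^n_0$ and obeys the estimate. The function $u(t)-u^{(0)}-\int_0^t(f-\AAA u)\,\d t'$ belongs to $X^n_0+F^n_0$ and is annihilated by $M$ because of \eqref{lions}. It therefore vanishes.
\end{proof}

\subsection{Elliptic regularity}\label{sec:ell}

\begin{lemma}\label{lem:ell}
Let $n\in\N_0$, $a\in(0,\infty)\setminus\Z$, and $b\le2$. Suppose that $u\in V^2_0\cap\Zo^{n+4}_{\delta,b}$ and $\AAA u\in\Zo^n_{a,b}$. Then $u\in\Zo^{n+4}_{a+2,b}$ and
\[
\|u\|_{n+4;a+2,b}\lesssim\|u\|_{n+4;\delta,b}+\|\AAA u\|_{n;a,b}.
\]
\end{lemma}

\begin{proof}
Let $g:=\AAA u\in\Zo^n_{a,2}$. By Lemma~\ref{lem:calc}(d), $Ig\in Z^{n+1}_{a+1,3}$, and its coefficients of order $0$ and $1$ vanish because $g_0=0$. So $Ig/H\in Z^{n+1}_{a-1,0}$ by Lemma~\ref{lem:calc}(b), and
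\[
u^*:=I^3(Ig/H)\in\Zo^{n+4}_{a+2,3},\qquad\|u^*\|_{n+4;a+2,3}\lesssim\|g\|_{n;a,b}.
\]
The function $H\partial_x^3u-Ig$ is constant. Near $x=0$ both of its terms lie in $K^0_\delta$, the first because $u\in V^2_0$. As $\delta>0$, the constant is zero. Hence $\Pi:=u-u^*$ is a polynomial of degree at most $2$, and $\Pi(0)=0$. Its coefficients are bounded by the norms of $u$ and $u^*$ in $L^2((1,2))$. The claim follows from $u=\chi(u^*+\Pi)+(1-\chi)u$.
\end{proof}

\subsection{Parabolic maximal regularity II}\label{sec:mr2}

\begin{proposition}\label{prop:mr}
Let $j\in\N_0$ and $n\ge4j+2$. If $u^{(0)}\in X^n_j$ and $f\in L^2(F^n_j)$, then the solution of \eqref{lin} lies in $E^n_j$, and
\[
\|u\|_{E^n_j}\lesssim\|u^{(0)}\|_{X^n_j}+\|f\|_{L^2(F^n_j)}.
\]
\end{proposition}

\begin{proof}
We use induction on $j$, starting from Proposition~\ref{prop:base}. Let $j\ge1$ and let $u\in E^n_0$ be the solution. By \eqref{maps}, $\AAA u^{(0)}\in X^{n-4}_{j-1}$ and $\AAA f\in L^2(F^{n-4}_{j-1})$. Let $w\in E^{n-4}_{j-1}$ be the solution with these data, and set
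\[
z(t):=u^{(0)}+\int_0^t(f-w)\,\d t'.
\]
Since $j\ge1$ and $n\ge6$, both $X^n_j$ and $F^n_j$ embed into $X^2_0\cap V^2_0$. So $z$ is continuous with values in $X^2_0\cap V^2_0$, and
\[
\AAA z(t)=\AAA u^{(0)}+\int_0^t(\AAA f-\AAA w)\,\d t'=w(t).
\]
Thus $z$ solves \eqref{lin}, and $z=u$ by uniqueness. In particular, $u(t)\in V^2_0$ and $\AAA u(t)=w(t)$ for every $t$. Lemma~\ref{lem:ell} now gives
\[
\|u(t)\|_{X^n_j}\lesssim\|u(t)\|_{X^n_0}+\|w(t)\|_{X^{n-4}_{j-1}},\qquad
\|u(t)\|_{V^n_j}\lesssim\|u(t)\|_{V^n_0}+\|w(t)\|_{V^{n-4}_{j-1}}.
\]
The same bounds hold for the differences $u(t)-u(t')$, which gives continuity in $X^n_j$ and measurability in $V^n_j$. The estimates for $u$ in $E^n_0$ and for $w$ in $E^{n-4}_{j-1}$ complete the induction.
\end{proof}

\subsection{Properties of the norms}\label{sec:norms}
Fix integers $N,k\ge1$ and let $n_j:=k+1+4j$. We omit the superscript in \eqref{XVF} when $n=n_j$. The spaces $X_j$, $V_j$, and $F_j$ decrease as $j$ increases, and $F_{j+1}\hookrightarrow V_j$.

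After repeated summands are deleted, the norms of \cite[\S2.4.1]{gim} are
\begin{align*}
\tn{u^{(0)}}_{\rm init}^2&:=\sum_{i=0}^{2N}[u^{(0)}]^2_{n_N,\delta+i},\\
\tn u_{\rm sol}^2&:=\sum_{\ell+j=N}\ \sum_{i=0}^{2j}\ \sup_{t\ge0}\,[\partial_t^\ell u]^2_{n_j,\delta+i}\\
&\qquad+\sum_{\ell+j=N}\ \sum_{i=-1}^{4j}\int_0^\infty\bigg(\Big[\frac{\partial_t^{\ell+1}u}{1+x}\Big]^2_{n_j-2,\delta-1+\frac i2}+[\partial_t^\ell u]^2_{n_j+2,\delta+1+\frac i2}\bigg)\d t,
\end{align*}
where $\ell,j\in\N_0$. (The sums $m+r$ with $0\le r\le m\le j$ that appear there take exactly the values $0,\dots,2j$.) As in \cite[Definition~2.12]{gim}, $U_0$ and $U$ are the closures, in these norms, of the smooth functions on $[0,\infty)$ and on $[0,\infty)^2$ that have finite norm. Lemma~\ref{lem:equiv} and Lemma~\ref{lem:calc}(b) show that $\tn\cdot_{\rm init}\sim\|\cdot\|_{X_N}$, so that $U_0\subset X_N$, and that
\begin{equation}\label{sol}
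\tn u_{\rm sol}\sim\sum_{\ell+j=N}\Big(\sup_{t\ge0}\|\partial_t^\ell u\|_{X_j}+\|\partial_t^\ell u\|_{L^2(V_j)}+\|\partial_t^{\ell+1}u\|_{L^2(F_j)}\Big).
\end{equation}

\begin{lemma}\label{lem:dense}
If
\begin{equation}\label{class}
\partial_t^\ell u\in E_j\quad\text{and}\quad\partial_t^{\ell+1}u\in L^2(F_j)
\end{equation}
whenever $\ell+j=N$, then $u\in U$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty((0,1))$ have integral $1$. The averages $\int\varphi(t')u(t+\tau t')\,\d t'$ converge to $u$ in the norm \eqref{sol} as $\tau\to0$. We may therefore assume that all time derivatives of $u$ lie in $C_0(X_N\cap V_N)\cap L^2(V_N)$, and that those of positive order lie in $L^2(F_N)$.

Decompose $u=\chi\Pi+r$ in $V_N$ as in \eqref{Z}. Then $\chi\Pi$ is smooth on $[0,\infty)^2$ and has finite norm. The remainder $r$ has the properties just listed, with $X_N$, $V_N$, and $F_N$ replaced by the $K$-spaces with the same indices. Multiply $r$ by $1-\chi(x/\lambda)$ and mollify in $s=\ln x$ at scale $\lambda$. The result is smooth on $[0,\infty)^2$. These operations converge strongly to the identity on every $K$-space as $\lambda\to0$, so the result converges to $r$ in the norm \eqref{sol}.
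\end{proof}

\section{Nonlinear theory}\label{sec:nonlin}

\subsection{Main results}
In this section $X,V,F,E$ stand for $X_N,V_N,F_N,E_N$. The following two propositions are proved in \S\ref{sec:struct}--\ref{sec:time}.

\begin{proposition}\label{prop:N}
If $u,w\in X\cap V$ have sufficiently small norms in $X$, then $\NN(u),\NN(w)\in F$ and
\[
\|\NN(u)-\NN(w)\|_F\lesssim\|u\|_X\|u-w\|_V+\|u-w\|_X\|w\|_V.
\]
\end{proposition}

\begin{proposition}\label{prop:time}
If $u\in E$ solves \eqref{nonlin} and $\|u\|_E$ is sufficiently small, then \eqref{class} holds whenever $\ell+j=N$, and $\tn u_{\rm sol}\lesssim\|u\|_E$.
\end{proposition}

We can now prove \cite[Theorem~3.2]{gim}. That theorem assumes $k\ge3$; our argument needs only $k\ge1$.

\begin{theorem}\label{th:main}
Let $N\ge1$, $k\ge1$, and $0<\delta<\frac12$. There is $\eps>0$ with the following property. For every $u^{(0)}\in X$ with $\tn{u^{(0)}}_{\rm init}\le\eps$, and in particular for every such $u^{(0)}\in U_0$, problem \eqref{nonlin} has exactly one solution $u\in U$. It satisfies
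\[
\tn u_{\rm sol}\lesssim_{k,N,\delta}\tn{u^{(0)}}_{\rm init}\qquad\text{and}\qquad\lim_{t\to\infty}\tn{u(t)}_{\rm init}=0.
\]
\end{theorem}

\begin{corollary}\label{cor}
Write this solution as $u=\sum_{i=1}^{2N}u_i(t)x^i+R(t,x)x^{2N+1}$, and let $u_{2N+1}(t):=R(t,0)$. The following norms are $\lesssim\tn{u^{(0)}}_{\rm init}$:
\begin{enumerate}[\rm(a)]
\item that of $R$ in $L^2(BC^0([0,\infty)))$;
\item that of $\frac{\d^\ell u_i}{\d t^\ell}$ in $C_0(\R)$, for $1\le i\le2(N-\ell)$;
\item that of $\frac{\d^\ell u_i}{\d t^\ell}$ in $L^2((0,\infty))$, for $1\le i\le2(N-\ell)+1$.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $u$ in a small ball of $E$, let $\TT u$ be the solution of \eqref{lin} with $f=\NN(u)$. Since $\NN(0)=0$, Propositions~\ref{prop:mr} and~\ref{prop:N} give a constant $C$ such that
\[
\|\TT u\|_E\le C\big(\|u^{(0)}\|_X+\|u\|_E^2\big),\qquad\|\TT u-\TT w\|_E\le C\big(\|u\|_E+\|w\|_E\big)\|u-w\|_E.
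\]
For small $\eps$, the map $\TT$ is thus a contraction of the closed ball of radius $2C\|u^{(0)}\|_X$. Its fixed point $u$ solves \eqref{nonlin}. Proposition~\ref{prop:time} gives the estimate, and Lemma~\ref{lem:dense} gives $u\in U$. The decay holds because $u\in E\subset C_0(X)$.

Now let $w\in U$ be any solution with the same initial data. By \eqref{sol}, it solves \eqref{lin} with $f:=\partial_tw+\AAA w\in L^2(F)$. Hence $w\in E$ by Propositions~\ref{prop:base} and~\ref{prop:mr}. Suppose that $w\ne u$, and let $t_0\ge0$ be maximal such that $w=u$ on $[0,t_0]$. Let $J:=[t_0,t_0+\tau]$, and denote by $\|\cdot\|_{E(J)}$ the norm of $C(J;X)\cap L^2(J;V)$. As $\tau\to0$, both $\|u\|_{E(J)}$ and $\|w\|_{E(J)}$ tend to $\|u(t_0)\|_X\lesssim\eps$, so both are $\lesssim\eps$ for small $\tau$. On $(0,t_0+\tau)$, the difference $u-w$ solves \eqref{lin} with zero initial data and $f=\mathbf 1_J\,(\NN(u)-\NN(w))$. Propositions~\ref{prop:base}, \ref{prop:mr}, and~\ref{prop:N} yield
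\[
\|u-w\|_{E(J)}\lesssim\eps\,\|u-w\|_{E(J)}.
\]
For small $\eps$ this forces $w=u$ on $J$, contradicting the choice of $t_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Parts (b) and (c) follow from \eqref{class} and \eqref{sol}, because the norms of $X_{N-\ell}$ and $V_{N-\ell}$ contain the coefficients in question. By Sobolev's embedding in the variable $s$, we have $|R-u_{2N+1}|\lesssim x^\delta\|u\|_V$ for $x\le1$ and $|u|\lesssim x^{\delta+1/2}\|u\|_V$ for $x\ge1$. This gives (a).
\end{proof}

\begin{remark}
The ranges in (b) and (c) are those of \cite[Lemma~2.11]{gim}. Two side statements in \cite{gim} go beyond these ranges: the index $i=2(N-\ell)+2$ in Corollary~3.3(c), and the bound on $\sup_t|\frac{\d u_1}{\d t}|$ for $N=1$ in Theorem~1.1(a). They are not part of \cite[Theorem~3.2]{gim}, and we do not claim them.

The second one holds for $N\ge2$ but fails for $N=1$. Indeed, let $u^{(0)}=\kappa x^3\chi(x/\lambda)$ with $0<\lambda<1$ and $\kappa>0$. For $N=1$ its norm is $\lesssim\kappa\lambda^{1-\delta}$. If $\kappa$ is small depending on $\lambda$, Theorem~\ref{th:main} also applies with $N=2$, and gives the same solution by uniqueness. At $t=0$ we have $\sigma=O(x)$, hence $\NN(u^{(0)})=O(x^2)$ by \eqref{quasi} below. Since $\AAA x^3=12x+18x^2$, we get $\frac{\d u_1}{\d t}(0)=-12\kappa$, which is not $\lesssim\kappa\lambda^{1-\delta}$ as $\lambda\to0$.
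\end{remark}

\subsection{The structure of the nonlinearity}\label{sec:struct}
Let $\bs:=(\sigma,D\sigma,D^2\sigma,D^3\sigma)$. We call a function of $\bs$ \emph{admissible} if it is a polynomial in $\theta$, $D\sigma$, $D^2\sigma$, and $D^3\sigma$. The partial derivatives of an admissible function are admissible.

\begin{lemma}\label{lem:struct}
There are admissible functions $\Phi_i$ and $b_{il}$, all vanishing at $\bs=0$, such that
\begin{align}
\Phi(u)&=\Phi_0(\bs)+x\Phi_1(\bs)+x^2\Phi_2(\bs),\label{Phisum}\\
\NN(u)&=\sum_{\substack{0\le i\le2,\ 0\le l\le3\\(i,l)\ne(0,0)}}b_{il}(\sigma,D\sigma)\,x^iD^l\sigma.\label{quasi}
\end{align}
\end{lemma}

\begin{proof}
From $\partial_x=x^{-1}D$, $Dx=x(D+1)$, and $H'=x(3x+2)$ we find that $x$ times the bracket in \eqref{Phi} equals $S_0+xS_1$, where
\[
S_0:=2\theta D\theta(D+1)\theta,\qquad S_1:=3\theta(D+1)\theta(D+2)\theta-6.
\]
Thus $\Phi(u)=\partial_x(x+x^2)(S_0+xS_1)$, which is \eqref{Phisum} with
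\[
\Phi_0=(D+1)S_0,\qquad\Phi_1=(D+2)(S_0+S_1),\qquad\Phi_2=(D+3)S_1.
\]
These are admissible because $D\theta=-\theta^2D\sigma$.

Each monomial in $\Phi_i$ contains at most three derivatives in total. If it contains any, split off a factor $D^l\sigma$ of highest order; what remains depends only on $\theta$ and $D\sigma$. The monomials without derivatives add up to $0$ in $\Phi_0$, and to multiples of $\theta^3-1=-(\theta+\theta^2+\theta^3)\sigma$ in $\Phi_1$ and $\Phi_2$. So $\Phi_i(0)=0$, and $\Phi(u)$ is a sum as in \eqref{quasi} with admissible coefficients $c_{il}(\sigma,D\sigma)$. Its linear part is $\sum c_{il}(0,0)x^iD^l\sigma$, and this equals $-\AAA u$ by \S\ref{sec:pert}. Take $b_{il}:=c_{il}-c_{il}(0,0)$.
\end{proof}

An admissible function that vanishes at $0$ is a polynomial without constant term in $\theta-1=\sum_{i\ge1}(-\sigma)^i$ and the other variables. This has the following consequence.
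\begin{equation}\label{alg}
\parbox{0.82\textwidth}{For any Banach algebra $B$ of functions, such an admissible function defines a Lipschitz map from a small ball around $0$ in $B^4$ to $B$, which sends $0$ to $0$.}
\end{equation}

\subsection{Proof of the nonlinear estimate}

\begin{proof}[Proof of Proposition~\ref{prop:N}]
Let $n:=n_N$ and $a:=2N-2+\delta>0$. By Lemma~\ref{lem:calc}(b,c), the space $B:=Z^{n-2}_{a,\delta-3}$ is a Banach algebra, and it acts boundedly by multiplication on
\[
F=\Zo^{n-2}_{a+1,\delta-\frac12}=x\,Z^{n-2}_{a,\delta-\frac32}.
\]
By \eqref{maps}, $u\mapsto(\sigma,D\sigma)$ is bounded from $X$ to $B^2$. By \eqref{alg}, the coefficients $\beta_{il}(u):=b_{il}(\sigma,D\sigma)$ are therefore Lipschitz from a small ball of $X$ to $B$, with $\beta_{il}(0)=0$.

Again by \eqref{maps}, $u\mapsto\sigma$ is bounded from $V$ to $Z^{n+1}_{a+1,\delta-5/2}$. So $L_{il}u:=x^iD^l\sigma$ is bounded from $V$ to $Z^{n-2}_{a+1,\delta-1/2}$ for $i\le2$ and $l\le3$. If $(i,l)\ne(0,0)$, the constant coefficient of $L_{il}u$ vanishes, so that $L_{il}:V\to F$ is bounded. The claim now follows from \eqref{quasi}, since
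\[
\NN(u)-\NN(w)=\sum_{(i,l)}\Big(\beta_{il}(u)\,L_{il}(u-w)+\big(\beta_{il}(u)-\beta_{il}(w)\big)\,L_{il}w\Big).\qedhere
\]
\end{proof}

\subsection{Time derivatives}\label{sec:time}

\begin{proof}[Proof of Proposition~\ref{prop:time}]
We prove \eqref{class}, with norms $\lesssim\|u\|_E$, by induction on $\ell$, where $j=N-\ell$. For $\ell=0$ it follows from $\partial_tu=\NN(u)-\AAA u$ and Proposition~\ref{prop:N}.

Let $1\le\ell\le N$. The induction hypothesis and $F_{j+1}\hookrightarrow V_j$ give
\begin{equation}\label{hyp}
u\in C_0^{\ell-1}(X_{j+1}),\qquad\partial_tu\in W^{\ell-1,2}(V_j).
\end{equation}
In particular, $\partial_t^\ell u\in L^2(V_j)$. By \eqref{maps}, the components of $\bs$ and of $\partial_t\bs$ lie in
\[
\BB:=C_0^{\ell-1}\big(Z^{n_j}_{2j+\delta,\delta-3}\big)\qquad\text{and}\qquad\mathcal G:=W^{\ell-1,2}\big(Z^{n_j-2}_{2j-1+\delta,\delta-\frac52}\big),
\]
respectively, with norms $\lesssim\|u\|_E$. By Lemma~\ref{lem:calc}(c) and Leibniz' rule in $t$, the space $\BB$ is a Banach algebra that acts boundedly on $\mathcal G$. By \eqref{alg}, $\Phi_i(\bs)$ and the components of $\nabla\Phi_i(\bs)-\nabla\Phi_i(0)$ lie in $\BB$, with norms $\lesssim\|u\|_E$. Hence \eqref{Phi}, \eqref{Phisum}, and the chain rule yield
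\begin{align*}
\partial_tu&=\sum_{i=0}^2x^i\,\Phi_i(\bs)\in C_0^{\ell-1}\big(Z^{n_j}_{2j+\delta,\delta-1}\big),\\
\partial_t^2u&=\sum_{i=0}^2x^i\,\nabla\Phi_i(\bs)\cdot\partial_t\bs\in W^{\ell-1,2}\big(Z^{n_j-2}_{2j-1+\delta,\delta-\frac12}\big),
\end{align*}
again with norms $\lesssim\|u\|_E$. By \eqref{hyp}, the constant coefficient of $\partial_tu$ vanishes, and so do its time derivatives. We may therefore replace $Z$ by $\Zo$ in both lines. This gives $\partial_t^\ell u\in C_0(X_j)$ and $\partial_t^{\ell+1}u\in L^2(F_j)$, and closes the induction. The estimate for $\tn u_{\rm sol}$ follows from \eqref{sol}.
\end{proof}

\end{document}
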